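\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}
\usepackage{mathptmx}

\newcommand{\zp}{\mathbb{Z}_p}
\newcommand{\qp}{\mathbb{Q}_p}
\newcommand{\U}{\mathcal{U}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\mup}{\mu_{p^{\infty}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ctens}{\mathbin{\hat{\otimes}}}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cores}{cor}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thm}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title{Reciprocity maps and sums of local invariants}
\author{Claude}
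\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sharifi showed that a certain splitting of the Poitou-Tate map carries the $S$-reciprocity map of a global field to the negative of a map built from its $S$-split class field. We give a short proof of this theorem and of its version for infinite extensions. The comparison of the two maps remains true when the sum of local invariants is replaced by an arbitrary linear functional, and the splitting property follows from one application of the Leibniz rule.
\end{abstract}

\section{Introduction}

Our aim in this note is to give a short proof of a theorem of Sharifi \cite{sh-rec} relating two homomorphisms on the $S$-units of a global field. We begin by describing them for a single field. Their limits in infinite extensions are treated in Section \ref{towers}.

Let $F$ be a global field and $p$ a prime other than its characteristic. Let $S$ be a finite nonempty set of places of $F$ containing every place over $p$ and every real place.\footnote{Nonemptiness is a condition only for function fields. It is implicit in \cite{sh-rec}, where the maps are defined using cohomological dimension $2$.} If $p=2$, assume that $F$ has no real places. Write $G=G_{F,S}$ for the Galois group of the maximal extension $F_S$ of $F$ unramified outside $S$. All tensor products are over $\zp$, and $M^{\vee}$ is the Pontryagin dual of $M$.

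Three finitely generated $\zp$-modules enter the statement:
\begin{itemize}
\item $\U_F=H^1(G,\zp(1))$, the $p$-completed group of $S$-units,
\item $\X_F$, the maximal abelian pro-$p$ quotient of $G$, and
\item $Y_F$, the finite quotient of $\X_F$ by its decomposition groups at the places in $S$.
\end{itemize}
Poitou-Tate duality gives an injection $\iota_F\colon Y_F\to H^2(G,\zp(1))$, whose definition we recall in Section \ref{global}.

The first of the two homomorphisms is the \emph{$S$-reciprocity map}, which goes back to \cite{sh-eis,sh-Lfn}. With $\xi\in H^1(G,\X_F)$ the quotient map, it is
$$
\Psi_F\colon \U_F\to H^2(G,\X_F(1))\cong H^2(G,\zp(1))\otimes\X_F,\qquad \Psi_F(a)=\xi\cup a.
$$
The isomorphism matches $x\otimes\sigma$ with $x\cup\sigma$, for $\sigma\in\X_F=H^0(G,\X_F)$.

The second comes from the $G$-module $\Y=\zp[Y_F]/I^2$, where $I$ is the augmentation ideal. This is an extension of $\zp$ by $I/I^2\cong Y_F$, with twisted dual
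$$
0\to\mup\to\Y^{\vee}(1)\to Y_F^{\vee}(1)\to 0.
$$
For $v\in S$, pick a place of $F_S$ over $v$. We write $G_v$ for the absolute Galois group of $F_v$ and denote pullback along the resulting map $G_v\to G$ by a subscript $v$. As $G_v$ acts trivially on $\Y$, a local splitting of $\Y\to\zp$ is just an element $e_v\in\Y$ mapping to $1$. Fix one for each $v$, and define
\begin{equation}\label{lambda}
\lambda\colon H^2(G,Y_F^{\vee}(1))\to\qp/\zp,\qquad \lambda(c)=\sum_{v}\inv_v(e_v\cup\tilde c_v),
\end{equation}
where $\tilde c\in H^2(G,\Y^{\vee}(1))$ is any lift of $c$. The maps
$$
q_F\colon H^2(G,\zp(1))\to Y_F\qquad\text{and}\qquad\Theta_F\colon\U_F\to Y_F\otimes\X_F
$$
are then determined by
\begin{equation}\label{qtheta}
\psi(q_F(x))=\lambda(x\cup\psi)\qquad\text{and}\qquad\langle\Theta_F(a),g\rangle=\lambda(a\cup g)
\end{equation}
for all $\psi\in Y_F^{\vee}$ and $g\in H^1(G,Y_F^{\vee})=\Hom(\X_F,Y_F^{\vee})$. Here we use the perfect pairing $\langle y\otimes\sigma,g\rangle=g(\sigma)(y)$.

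The following is the main theorem of \cite{sh-rec}. We prove its Iwasawa-theoretic form as Theorem \ref{towerthm}.

\begin{thm}[Sharifi]
For any choice of places and local splittings, $q_F\circ\iota_F$ is the identity of $Y_F$, and the following triangle commutes:
$$
\xymatrix@C=36pt@R=28pt{
\U_F \ar[r]^-{\Psi_F} \ar[rd]_{-\Theta_F} & H^2(G,\zp(1))\otimes\X_F \ar[d]^{q_F\otimes\id}\\
& Y_F\otimes\X_F.
}
$$
\end{thm}

The proof in \cite{sh-rec}, which is the only one we know of, realizes $q_F$ and $\Theta_F$ as connecting maps for a Selmer complex. It identifies three families of connecting maps with cup products \cite[Proposition 2.3.3]{sh-rec}. It then computes their Poitou-Tate adjoints \cite[Lemmas 2.4.1 and 2.5.2]{sh-rec}, using the commutation rules of Nekov\'a\v{r} \cite{nekovar} for products with compact support, and it obtains both assertions by dualizing.

We work with the single functional $\lambda$ instead. The triangle turns out to be a formal consequence of \eqref{qtheta}: it commutes no matter which functional $\lambda$ is used (Theorem \ref{triangle}). Local invariants matter only for the equality $q_F\circ\iota_F=\id$. For that, the Leibniz rule converts \eqref{lambda} into the very formula that defines the Poitou-Tate map (Lemma \ref{leibniz} and Proposition \ref{splitting}). These three short arguments are the whole proof of the theorem above. They involve no Selmer complex, no adjoint of a connecting map, and no commutation rule with compact support. The duality theorem is needed only in order for $\iota_F$ to be defined.

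Several of the ingredients are borrowed. The functional $\lambda$ is taken from the introduction of \cite{sh-rec}, and skew-symmetry of a cup product accounts for the minus sign there as it does here. The description of Poitou-Tate duality by local invariants of a global $2$-cochain is due to Tate \cite{tate}; see also \cite[Section I.4]{milne} and \cite[Section 3]{ms}. The device of extracting that cochain from a cocycle valued in an extension by roots of unity also appears, for another purpose, in work of Scavia \cite[Section 5]{scavia}.

Section \ref{coh} fixes conventions, and the theorem is proved in Section \ref{onefield}. The rest of Section \ref{rec} concerns infinite extensions. For these, the maps of \cite{sh-rec} are defined only as connecting maps, so we check in Section \ref{connecting} that the two definitions agree, and we pass to the limit in Section \ref{towers}.

\section{Cohomology}\label{coh}

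This section recalls standard definitions, with the signs used in \cite{sh-rec}.

\subsection{Cup products}

We use continuous inhomogeneous cochains. Cup products are formed with the evident tensor or evaluation pairings, and we identify $M\otimes N$ with $N\otimes M$. They are associative on cochains and satisfy the Leibniz rule
$$
d(f\cup g)=df\cup g+(-1)^{\deg f}f\cup dg.
$$
A $0$-cocycle commutes with every cochain. If $f$ and $g$ are $1$-cocycles and $f\cdot g$ denotes their pointwise product, then expanding $(f\cdot g)(\sigma\tau)$ gives
\begin{equation}\label{skew}
f\cup g+g\cup f=-d(f\cdot g).
\end{equation}

\subsection{Global fields}\label{global}

Real places occur only for odd $p$, and then their Tate cohomology with our coefficients vanishes. We therefore let $v$ run over the finite places in $S$. We use two facts from class field theory \cite[Section 8.3 and Theorem 8.1.17]{nsw}:
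\begin{enumerate}
\item[i.] $G$ has $p$-cohomological dimension at most $2$, so $H^3(G,\mup)=0$;
\item[ii.] $\sum_v\inv_v(c_v)=0$ for all $c\in H^2(G,\mup)$.
\end{enumerate}
By the first, the lift $\tilde c$ in \eqref{lambda} exists. By the second, $\lambda(c)$ does not depend on it.

The compactly supported cochains of a $G$-module $M$ form the complex
$$
C^i_c(G,M)=C^i(G,M)\oplus\bigoplus_v C^{i-1}(G_v,M),\qquad d(x,y_v)=(dx,\,-x_v-dy_v),
$$
where $(x,y_v)$ abbreviates $(x,(y_v)_v)$. For $z=(x,y_v)$ and a cocycle $f$ on $G$, set
$$
\bar z=x\qquad\text{and}\qquad f\cup z=(f\cup x,\,(-1)^{\deg f}f_v\cup y_v).
$$
Both operations pass to cohomology. By (i), every $3$-cocycle in $C_c(G,\mup)$ has the form $(db,y_v)$. By (ii), the formula
\begin{equation}\label{trace}
\tr(db,y_v)=\sum_v\inv_v(b_v+y_v)
\end{equation}
gives a well-defined map $\tr\colon H^3_c(G,\mup)\to\qp/\zp$. Define $\beta_F\colon H^2_c(G,\zp(1))\to\X_F$ by
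\begin{equation}\label{beta}
\rho(\beta_F z)=\tr(\rho\cup z)\qquad\text{for all }\rho\in H^1(G,\qp/\zp)=\X_F^{\vee}.
\end{equation}
Poitou-Tate duality (see \cite[Chapter 5]{nekovar} or \cite[Theorem 4.2.6]{lim}) says that $\beta_F$ is an isomorphism, and that it takes the kernel of $z\mapsto\bar z$ onto the kernel of the quotient map $\pi\colon\X_F\to Y_F$. The injection $\iota_F$ is defined by
\begin{equation}\label{iota}
\iota_F(\pi\beta_F z)=\bar z.
\end{equation}

\begin{remark}
The sign of the Poitou-Tate map varies in the literature. Ours is fixed by the rule $\tr(0,y_v)=\sum_v\inv_v(y_v)$, so that $\iota_F$ is the injection of \cite[Section 3.1]{sh-rec}, with the normalization used in \cite[Remark 3.1.7]{sh-rec}.
\end{remark}

\section{$S$-Reciprocity maps}\label{rec}

We prove the theorem first for $F$ and then for its infinite extensions.

\subsection{The comparison over a global field}\label{onefield}

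It costs nothing to replace $Y_F$ by a more general group, and this will be useful in the limit. Fix a finite abelian $p$-group $A$ with trivial $G$-action, a continuous homomorphism $\chi\colon G\to A$ with $\chi_v=0$ for all $v$, and elements $\alpha_v\in A$. We also regard $\chi$ as a map on $\X_F$. These data give a $G$-module $B$ with local splittings $e_v$:
$$
B=A\oplus\zp e,\qquad\sigma e=e+\chi(\sigma),\qquad e_v=e+\alpha_v.
$$
Define $\lambda$, $q$, and $\Theta$ by \eqref{lambda} and \eqref{qtheta}, with $A$ and $B$ in place of $Y_F$ and $\Y$. When $A=Y_F$ and $\chi=\pi$, we have $B=\Y$ with $e=1$, and we recover $q_F$ and $\Theta_F$ for an arbitrary choice of local splittings.

\begin{lemma}\label{leibniz}
For every $2$-cocycle $c$ with values in $A^{\vee}(1)$, we have $\lambda(c)=\tr(\chi\cup c,\,\alpha_v\cup c_v)$.
\end{lemma}

\begin{proof}
By (i), we can lift $c$ to a cocycle $\tilde c$ with values in $B^{\vee}(1)$. Put $b=e\cup\tilde c$. Since $de=\chi$ takes values in $A$, the Leibniz rule gives $db=\chi\cup c$. Moreover, $b_v+\alpha_v\cup c_v=e_v\cup\tilde c_v$. Now compare \eqref{trace} with \eqref{lambda}.
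\end{proof}

\begin{proposition}\label{splitting}
For every $z\in H^2_c(G,\zp(1))$, we have $q(\bar z)=\chi(\beta_F z)$.
\end{proposition}

\begin{proof}
Represent $z$ by a cocycle $(x,y_v)$. Let $\psi\in A^{\vee}$, and put $\rho=\psi\circ\chi$. Then
$$
\psi(q(\bar z))=\tr(\rho\cup x,\,\psi(\alpha_v)\cup x_v)=\tr(\rho\cup x,\,0)=\tr(\rho\cup z)=\psi(\chi(\beta_F z)).
$$
The first equality is Lemma \ref{leibniz} for $c=x\cup\psi$. The second holds because $x_v=-dy_v$ is a coboundary, the third because $\rho_v=0$, and the last is \eqref{beta}.
\end{proof}

\begin{theorem}\label{triangle}
We have $(q\otimes\id)\circ\Psi_F=-\Theta$. The same is true if $q$ and $\Theta$ are defined by \eqref{qtheta} from any homomorphism $\lambda\colon H^2(G,A^{\vee}(1))\to\qp/\zp$.
\end{theorem}

\begin{proof}
Let $g\in H^1(G,A^{\vee})=\Hom(\X_F,A^{\vee})$. Applying $g$ to coefficients gives maps $g_*$ on cohomology with $g_*\xi=g$ and $g_*(x\otimes\sigma)=x\cup g(\sigma)$. By the definition of $q$,
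$$
\langle q(x)\otimes\sigma,g\rangle=g(\sigma)(q(x))=\lambda(g_*(x\otimes\sigma)).
$$
For $a\in\U_F$, the class $\Psi_F(a)=\xi\cup a$ is a sum of tensors $x\otimes\sigma$. Using \eqref{skew}, we obtain
$$
\langle(q\otimes\id)\Psi_F(a),g\rangle=\lambda(g_*(\xi\cup a))=\lambda(g\cup a)=-\lambda(a\cup g)=-\langle\Theta(a),g\rangle.
$$
As $g$ was arbitrary, the result follows.
\end{proof}

Now take $A=Y_F$ and $\chi=\pi$. By \eqref{iota}, Proposition \ref{splitting} says that $q_F\circ\iota_F=\id$, while Theorem \ref{triangle} gives the triangle. This completes the proof of the theorem of the introduction.

\subsection{Connecting maps}\label{connecting}

We keep the notation of Section \ref{onefield} and recall the second definition of $q$ and $\Theta$ in \cite{sh-rec}. Let $t_v\colon B\to A$ be the retraction that kills $e_v$, and let
$$
C^i_f(G,B(1))=C^i(G,B(1))\oplus\bigoplus_vC^{i-1}(G_v,A(1)),\qquad d(u,y_v)=(du,\,-t_vu_v-dy_v).
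$$
The exact sequence
$$
0\to C_c(G,A(1))\to C_f(G,B(1))\to C(G,\zp(1))\to 0
$$
has connecting maps $\kappa^i\colon H^i(G,\zp(1))\to H^{i+1}_c(G,A(1))$. Through the pairing $\tr(g\cup z)$ with $g\in H^{2-i}(G,A^{\vee})$, the target is identified with $A$ if $i=2$ and with $A\otimes\X_F$ if $i=1$. On $A\otimes H^{i+1}_c(G,\zp(1))$, these identifications are the ones induced by the invariant map and, in view of \eqref{beta}, by $\beta_F$.

The next lemma says that $\kappa^2=q$ and $\kappa^1=\Theta$. This agreement was observed in \cite[Remark 3.1.7]{sh-rec}; we give a direct proof.

\begin{lemma}\label{agree}
For $i\in\{1,2\}$, $x\in H^i(G,\zp(1))$, and $g\in H^{2-i}(G,A^{\vee})$, we have
$$
\tr(g\cup\kappa^i(x))=\lambda(x\cup g).
$$
\end{lemma}

\begin{proof}
We work with cocycles. As $t_ve=-\alpha_v$, we have $\kappa^i(x)=d(e\cup x,0)=(\chi\cup x,\,\alpha_v\cup x_v)$. By Lemma \ref{leibniz}, $\lambda(g\cup x)$ is the trace of
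$$
z=(\chi\cup g\cup x,\,\alpha_v\cup g_v\cup x_v).
$$
If $i=2$, then $g$ is a $0$-cocycle, so $z=g\cup\kappa^2(x)$ and $g\cup x=x\cup g$, as required. If $i=1$, then the local components of $z$ and $g\cup\kappa^1(x)$ are opposite. Since $(\chi\cdot g)_v=0$, identity \eqref{skew} gives
$$
z+g\cup\kappa^1(x)=((\chi\cup g+g\cup\chi)\cup x,\,0)=-d((\chi\cdot g)\cup x,\,0).
$$
Hence $\tr(g\cup\kappa^1(x))=-\lambda(g\cup x)=\lambda(x\cup g)$.
\end{proof}

\subsection{Iwasawa cohomology}\label{towers}

Let $K/F$ be a Galois extension that is unramified outside $S$ over some finite subextension. If $p=2$, we now assume only that $K$ has no real places. By a \emph{layer} we mean a finite subextension $E$ such that $K/E$ is unramified outside $S$ and, if $p=2$, such that $E$ has no real places. The layers exhaust $K$, and the results above apply to each of them. If $\Omega$ is the maximal extension of $K$ unramified outside $S$, then $G_{E,S}=\Gal(\Omega/E)$ for every layer, and the intersection of these groups is $G_{K,S}=\Gal(\Omega/K)$.

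Take inverse limits over the layers, using corestriction on cohomology and restriction on Galois groups. This gives the modules $\U_K$, $\X_K$, $Y_K$, $H^2_S(K,\zp(1))$, and $H^2_{c,S}(K,\zp(1))$, the isomorphism $\beta_K$, and the injection $\iota_K$, which again satisfies \eqref{iota}. By the projection formula, the maps $\Psi_E$ have a limit
$$
\Psi_K\colon\U_K\to H^2_S(K,\zp(1))\ctens\X_K.
$$
As $d(e\cup a)=\xi\cup a$ whenever $de=\xi$, this is also the connecting map for the extension of $\zp$ by $\X_K$ with cocycle the quotient map $G_{K,S}\to\X_K$.

In \cite[Sections 2.5 and 3.1]{sh-rec}, the maps $q_K$ and $\Theta_K$ are the limits of the connecting maps $\kappa^2$ and $\kappa^1$ for $\Y_K=Y_K\oplus\zp e$, the extension with cocycle the quotient map $\chi_K\colon G_{K,S}\to Y_K$. Since $\Y_K$ is only a $G_{K,S}$-module, the limits are formed by descending its pushouts along finite quotients of $Y_K$, together with their local splittings, to layers. This step is left implicit in \cite{sh-rec}, so we spell it out.

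Let $W$ be the profinite set of finite places of $\Omega$ over $S$. A system of local splittings of $\Y_K$ is a continuous $G_{K,S}$-equivariant family $e_w=e+\alpha(w)$. Equivalently, it is a continuous map $\alpha\colon W\to Y_K$ with
\begin{equation}\label{equivariant}
\alpha(\sigma w)=\alpha(w)+\chi_K(\sigma)\qquad\text{for all }\sigma\in G_{K,S}\text{ and }w\in W.
\end{equation}
For $K=F$, this amounts to choosing $e_v$ at one place over each $v$, as before. Such an $\alpha$ always exists: $Y_K$ acts freely on $W/\ker\chi_K$, and the quotient map for a free action of a profinite group on a profinite space has a continuous section \cite[Section 5.6]{rz}. Fix any such $\alpha$.

Let $A$ be a finite quotient of $Y_K$. The induced map $\alpha_A\colon W\to A$ is locally constant, hence invariant under an open normal subgroup $N$ of $\Gal(\Omega/F)$. All sufficiently large layers $E$ satisfy $G_{E,S}\subseteq NG_{K,S}$. For such $E$ and for $\sigma\in G_{E,S}$, equation \eqref{equivariant} shows that
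$$
\chi(\sigma)=\alpha_A(\sigma w)-\alpha_A(w)
$$
does not depend on $w$. Thus $\chi\colon G_{E,S}\to A$ is a continuous homomorphism that kills every decomposition group over $S$ and extends the quotient map $G_{K,S}\to A$. Take $\alpha_v=\alpha_A(w)$, where $w$ is the place chosen over the place $v$ of $E$. Section \ref{onefield} then provides maps $\lambda_{E,A}$, $q_{E,A}$, and $\Theta_{E,A}$.

These maps are natural in $A$. They are also compatible with corestriction from a larger layer $E'$. Indeed, by equivariance, each term $\inv(e_w\cup\tilde c_w)$ in \eqref{lambda} depends only on the place of the layer below $w$. The localization of a corestriction is the sum of the local corestrictions, and these preserve invariants \cite[Sections 1.5 and 7.1]{nsw}. Hence $\lambda_{E,A}\circ\cores=\lambda_{E',A}$, and the projection formula applied to \eqref{qtheta} gives the compatibility. The limits over the pairs $(E,A)$ are maps
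$$
q_K\colon H^2_S(K,\zp(1))\to Y_K\qquad\text{and}\qquad\Theta_K\colon\U_K\to Y_K\ctens\X_K.
$$
By Lemma \ref{agree}, they are the limits of the connecting maps, and so they are the maps of \cite{sh-rec}. The target of $\Theta_K$ is written there with its factors in the other order, which is why no swap appears below.

We can now deduce \cite[Proposition 3.1.3 and Theorem 3.1.4]{sh-rec}.

\begin{theorem}\label{towerthm}
For every system of local splittings, $q_K\circ\iota_K=\id$ and $(q_K\otimes\id)\circ\Psi_K=-\Theta_K$.
\end{theorem}

\begin{proof}
It is enough to check the two identities after projecting to $A$ and to $A\otimes\X_E$, respectively, for each pair $(E,A)$ as above.

Write $y\in Y_K$ as $\pi\beta_Kz$ with $z=(z_E)_E\in H^2_{c,S}(K,\zp(1))$, so that $\iota_K(y)=\bar z$. By Proposition \ref{splitting}, the image of $q_K(\bar z)$ in $A$ is $q_{E,A}(\bar z_E)=\chi(\beta_Ez_E)$. This is the image of $y$, because $\chi$ extends $G_{K,S}\to A$.

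For $a=(a_E)_E\in\U_K$, the image of $(q_K\otimes\id)\Psi_K(a)$ in $A\otimes\X_E$ is $(q_{E,A}\otimes\id)\Psi_E(a_E)$. By Theorem \ref{triangle}, this equals $-\Theta_{E,A}(a_E)$, which is the image of $-\Theta_K(a)$.
\end{proof}

\end{document}
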